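\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{algorithm}[equation]{Algorithm}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Qbar}{\mathbb{Q}^{\textup{al}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{A formula for Euclidean Belyi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G32, 11Y40}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Radosevich and Voight that a Euclidean Belyi map can be computed explicitly from its monodromy. One quadratic equation, with coefficients built from division values of the Weierstrass function, yields the curve and the map in all cases.
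\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A cover of the projective line branched over three points is determined by three permutations, but recovering its equations from them is usually hard; Sijsling--Voight \cite{SV} survey the available methods. In principle one can search through candidate equations and test the monodromy of each, for instance by certified path tracking \cite{GV}. When the cover is uniformized by the Euclidean plane, one expects elliptic functions to give the answer directly.

Such covers are usually studied through isogenies. Singerman--Syddall \cite{SS} treat genus one, and the description of the genus zero covers as quotients of maps between elliptic curves appears in work of Pakovich \cite{Pakovich} and, over finite fields, of Fan \cite{Fan}. Radosevich--Voight \cite{RV} gave an explicit algorithm along these lines. They split the uniformizing group into translations and rotations, and locate a center of maximal rotation. They then identify the kernel of an isogeny numerically, apply V\'elu's formulas, pass to the dual isogeny, and descend it along quotient maps that depend on the order and center of the rotation.

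In this paper we prove their theorem without computing an isogeny or decomposing the group. We write down an equation for the cover, and verify it by comparing two quadratic polynomials at $0$, $1$, and $\infty$.

\subsection{Main result}

We keep the conventions of \cite{RV}. A \defi{Belyi map} is a nonconstant map $\varphi\colon X\to\PP^1$ from a connected, nonsingular, projective complex curve, with branch values in $\{0,1,\infty\}$. Up to isomorphism, a Belyi map of degree $d$ is determined by its monodromy, a \defi{transitive permutation triple}: that is, $\sigma=(\sigma_0,\sigma_1,\sigma_\infty)\in S_d^3$ satisfies $\sigma_\infty\sigma_1\sigma_0=1$ and generates a transitive group. Permutations act on the right. The triple is \defi{Euclidean} if the orders $a,b,c$ of its three entries satisfy $1/a+1/b+1/c=1$.

\begin{theorem}[Radosevich--Voight]\label{thm:main}
For every transitive, Euclidean permutation triple $\sigma$, a model over $\Qbar$ of the associated Belyi map can be computed from $\sigma$ by an explicit algorithm.
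\end{theorem}

Our algorithm is Algorithm \ref{alg:main}. Using only exact arithmetic, it returns a number field $K\subset\C$ and polynomials $q,B,R,P_\infty$ over $K$ such that
\begin{equation}\label{eqn:model}
X\colon y^2=q(x),\qquad \varphi=\frac{B(x)+R(x)\,y}{2P_\infty(x)},
\end{equation}
where $q$ is squarefree of degree $1$ or $3$. In degree $1$, eliminating $x$ gives $X=\PP^1$ and $\varphi\in K(y)$. In degree $3$, we have an elliptic curve and a rational function on it.

\subsection{Proof sketch}

We have $X=\Gamma\backslash\C$ for a subgroup $\Gamma$ of a triangle group. Take a Weierstrass function whose pole is at a point $p$ that is \emph{not} a vertex of the tessellation, and sum its translates under $\Gamma$ modulo periods. Whatever $\Gamma$ may be, the result is a function $x$ on $X$ with a single pole, of order $2$. So $\varphi$ satisfies a quadratic equation over $\C(x)$, and interpolation shows that this equation is
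\begin{equation}\label{eqn:quadratic}
\varphi(\varphi-1)P_\infty(x)+(1-\theta)^2\varphi\,P_1(x)+\theta^2(1-\varphi)P_0(x)=0.
\end{equation}
Here $\theta$ is the value of $\varphi$ at $p$, and $P_s$ is the monic polynomial whose roots are the values of $x$ on the fiber over $s$, with multiplicity. These values are sums of coordinates of torsion points on one of two fixed elliptic curves. The quadratic formula now gives \eqref{eqn:model}.

The individual tools are known. Summing a Weierstrass function over a finite group is classical, and for groups of translations it underlies V\'elu's formulas \cite{Velu}. Equation \eqref{eqn:quadratic} can be read as recovering $\varphi$ from the norms of $\varphi$ and $1-\varphi$ to $\C(x)$, a device used by Adrianov et al.\ \cite[\S 2]{Catalog} to record Belyi maps on hyperelliptic curves. The use of division polynomials and complex multiplication to tabulate torsion points follows \cite{RV}. Our contribution is to put the pole away from the vertices, so that one function and one formula serve for every $\Gamma$.

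\subsection{Contents}

Section \ref{sec:groups} fixes notation for the uniformization. Section \ref{sec:equations} derives the formula and proves Theorem \ref{thm:main}, and section \ref{sec:examples} works out two examples. We assume only textbook facts about triangle groups, compact Riemann surfaces, and elliptic curves; no result of \cite{RV} is used.

\section{Group theory and geometry}\label{sec:groups}

In this section we put coordinates on the triangle group and recall how it uniformizes the Belyi map.

\subsection{Euclidean triangle groups}\label{sec:triangle}

The map $t\mapsto 1/(1-t)$ sends $0,1,\infty$ to $1,\infty,0$ and preserves the upper and lower half-planes. Hence, if $\varphi'$ is the Belyi map of $(\sigma_1,\sigma_\infty,\sigma_0)$, then $1/(1-\varphi')$ is the Belyi map of $\sigma$. After at most two such shifts we may assume that $c\geq a,b$. Then $c\in\{3,4,6\}$, and $a,b\in\{2,3,4\}$ divide $c$.

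Write $\zeta_r=\exp(2\pi i/r)$ and $\zeta=\zeta_c$, and let $\Lambda=\Z[\zeta]=\Z+\Z\zeta$. Let $\Delta$ be the group, under composition, of the maps $z\mapsto\zeta^mz+\lambda$ with $m\in\Z$ and $\lambda\in\Lambda$. We regard $\Lambda$ as its subgroup of translations. The elements
\[
\delta_0(z)=\zeta_az+1,\qquad \delta_1(z)=\zeta_b(z-1),\qquad \delta_\infty(z)=\zeta z
\]
are the counterclockwise rotations through $2\pi/a$, $2\pi/b$, $2\pi/c$ about
\[
v_0=\frac1{1-\zeta_a}=\frac{1+i\cot(\pi/a)}2,\qquad
v_1=\frac1{1-\zeta_b^{-1}}=\frac{1-i\cot(\pi/b)}2,\qquad v_\infty=0.
\]
These points are the vertices, in clockwise order, of a triangle with angles $\pi/a,\pi/b,\pi/c$. They lie in $\frac16\Lambda$, because $1-\zeta_r^{\pm1}$ divides $6$ in $\Z[\zeta_r]$ for $r=2,3,4$. The elements
\begin{equation}\label{eqn:tau}
\tau_1=\delta_0\delta_\infty^{-c/a},\qquad \tau_2=\delta_\infty\tau_1\delta_\infty^{-1}
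\end{equation}
are the translations by $1$ and $\zeta$, so the three rotations generate $\Delta$.

Thus $\Delta$ is the triangle group of signature $(a,b,c)$, and we recall its classical description \cite[\S II.4]{Magnus}. It has defining relations
\[
\delta_0^a=\delta_1^b=\delta_\infty^c=\delta_\infty\delta_1\delta_0=1,
\]
and the points with nontrivial stabilizer form three distinct orbits, those of $v_0,v_1,v_\infty$.

Fix a point $p\in\frac16\Lambda$ with trivial stabilizer in $\Delta$. One can always take $p=1/3$: if $\zeta^mp+\lambda=p$, then $|\lambda|\leq2/3$, so $\lambda=0$ and $\zeta^m=1$.

\subsection{Transitive permutation representations}\label{sec:perm}

By the presentation, $\delta_s\mapsto\sigma_s$ defines a homomorphism $\pi\colon\Delta\to S_d$. Let $\Gamma\leq\Delta$ be the stabilizer of $1$, and let $X=\Gamma\backslash\C$. This is a compact Riemann surface, and its function field $\C(X)$ consists of the $\Gamma$-invariant meromorphic functions on $\C$.

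Let $t$ be the $\Delta$-invariant function that identifies $\Delta\backslash\C$ with $\PP^1$ and has $t(v_s)=s$ for $s=0,1,\infty$; it is constructed in \eqref{eqn:t} below. The Belyi map $\varphi$ associated to $\sigma$ is $t$, viewed as a function on $X$. Indeed, take $z$ inside the triangle, and give the point $\Gamma gz$ of the fiber over $t(z)$ the label $1^{\pi(g)}$. The standard loop around $s$ lifts to a path from $gz$ to $g\delta_sz$, so it permutes the labels by $\sigma_s$.

Let $n$ be the order of $\pi(\tau_1)$, which is also the order of its conjugate $\pi(\tau_2)$. Then $\pi$ factors through the finite group $G=\Delta/n\Lambda$, whose elements are represented by
\begin{equation}\label{eqn:reps}
\tau_1^j\tau_2^l\delta_\infty^m\colon z\mapsto\zeta^mz+j+l\zeta
\qquad(0\leq j,l<n,\quad 0\leq m<c).
\end{equation}
For $k=1,\dots,d$, put
\[
G_k=\{g\in G:1^{\pi(g)}=k\}.
\]

\section{Equations}\label{sec:equations}

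We first collect what we need about the Weierstrass function $\wp$ of $\Lambda$, for which our reference is Silverman \cite[\S VI.3]{Silverman}. The triple $\sigma$ enters in section \ref{sec:pole}.

\subsection{Fixed functions}\label{sec:fixed}

We have $\wp(\epsilon z)=\epsilon^{-2}\wp(z)$ and $\wp'(\epsilon z)=\epsilon^{-3}\wp'(z)$ for every unit $\epsilon$ of $\Lambda$. If $c=4$, the point $w=(1+i)/2$ is fixed modulo $\Lambda$ by $\epsilon=i$; otherwise, $w=(1+\zeta_6)/3$ is fixed modulo $\Lambda$ by $\epsilon=\zeta_3$. So $\wp(w)=0$, and the zeros of $\wp$ form the set $\pm w+\Lambda$, which misses the real axis. Since $\Lambda$ is stable under complex conjugation, $\wp$ is real on $(0,\frac12]$. Its derivative has no zero on $(0,\frac12)$, so on this interval $\wp$ decreases from $+\infty$ to $e=\wp(\frac12)>0$.

Normalize $\xi=\wp/e$ and $\eta=\wp'/(2e^{3/2})$. The square lattice has $g_3=0$, the hexagonal lattice has $g_2=0$, and $(\xi,\eta)=(1,0)$ at $z=\frac12$. Therefore $W(z)=(\xi(z),\eta(z))$ is a group isomorphism from $\C/\Lambda$ to $E(\C)$, where
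\[
E\colon\eta^2=f(\xi),\qquad
f(\xi)=\begin{cases}\xi^3-\xi,&\text{if $c=4$;}\\ \xi^3-1,&\text{if $c=3,6$.}\end{cases}
\]

Let $h=\eta,\xi^2,\xi^3$ for $c=3,4,6$, respectively. This function is $\Delta$-invariant, and its poles are the points of $\Lambda=\Delta v_\infty$, each of order $c$. As $z^c$ is a local coordinate on $\Delta\backslash\C$ at the image of $0$, the function $h$ has a single simple pole on $\Delta\backslash\C$, and so maps it isomorphically to $\PP^1$. Hence
\begin{equation}\label{eqn:t}
t(z)=\frac{h(z)-h(v_0)}{h(v_1)-h(v_0)}.
\end{equation}

The values of $W$ at torsion points can be found exactly, as follows.

\begin{algorithm}\label{alg:torsion}
Given an integer $N\geq2$, the following steps return a number field $K\subset\C$ and the point $W(z)\in E(K)$ for each $z\in\frac1N\Lambda/\Lambda$.
\begin{enumerate}
\item Compute the square $\psi_N^2\in\Z[\xi]$ of the $N$th division polynomial of $E$. Let $\xi_N$ be its largest real root, let $\eta_N=-\sqrt{f(\xi_N)}$, and let $K=\Q(\xi_N,\eta_N,\zeta)$.
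\item For $0\leq j,l<N$, use the group law of $E$ to compute
\[
W\Bigl(\frac{j+l\zeta}N\Bigr)=[j](\xi_N,\eta_N)+[l](\zeta^{-2}\xi_N,\zeta^{-3}\eta_N).
\]
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
The polynomial $\psi_N^2$ is given by an explicit recursion, and its roots are the numbers $\xi(z)$ with $z\in\frac1N\Lambda\smallsetminus\Lambda$ \cite[Exercise 3.7]{Silverman}. One of them is $\xi(1/N)\geq1$. Consider any real root $\xi(z)\geq1$. Since $\xi$ maps $(0,\frac12]$ onto $[1,\infty)$, we have $z\equiv\pm r\pmod\Lambda$ for some $r\in(0,\frac12]$. Then $Nr\in\Lambda\cap\R=\Z$, so $r\geq1/N$, and $\xi(z)\leq\xi(1/N)$ because $\xi$ decreases. Thus $\xi_N=\xi(1/N)$. Monotonicity also gives $\eta(1/N)\leq0$, so $W(1/N)=(\xi_N,\eta_N)$. It follows that $W(\zeta/N)=(\zeta^{-2}\xi_N,\zeta^{-3}\eta_N)$, and Step 2 is correct because $W$ is a homomorphism.

The field $K$, with its embedding, is constructed by the usual exact methods: factoring polynomials and isolating real roots by Sturm's theorem \cite[Chapters 3--4]{Cohen}.
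\end{proof}

\subsection{A function with one pole}\label{sec:pole}

For $k=1,\dots,d$, define a meromorphic function on $\C$ by
\begin{equation}\label{eqn:xk}
x_k(z)=\sum_{g\in G_k}\xi\Bigl(\frac{gz-p}n\Bigr).
\end{equation}
Each term is well defined, since changing the representative of $g$ changes the argument of $\xi$ by an element of $\Lambda$.

\begin{lemma}\label{lem:pole}
The functions $x_k$ have the following properties.
\begin{enumerate}
\item[(a)] For $\delta\in\Delta$ we have $x_k(\delta z)=x_{k'}(z)$, where $k'=k^{\pi(\delta)}$.
\item[(b)] All their poles lie in the orbit $\Delta p$. At $p$ itself, $x_1$ has a double pole and $x_2,\dots,x_d$ are holomorphic.
\item[(c)] The function $x=x_1$ belongs to $\C(X)$. Its only pole on $X$ is the point $\Gamma p$, where it has order $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $G_k\delta=G_{k'}$.

The term indexed by $g$ has a double pole where $gz\in p+n\Lambda$, and no other pole. Since $p$ has trivial stabilizer, $gp\in p+n\Lambda$ holds only when $g$ is the identity of $G$, which lies in $G_1$. This proves (b).

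By (a), the function $x$ is $\Gamma$-invariant. By (a) and (b), it has a pole at $\delta p$ exactly when $1^{\pi(\delta)}=1$, that is, when $\delta\in\Gamma$. The map $\C\to X$ is a local isomorphism at $p$, so the pole has order $2$ on $X$ as well.
\end{proof}

\subsection{The Belyi map}\label{sec:belyi}

No vertex lies in $\Delta p$, so we may define
\begin{equation}\label{eqn:Ps}
\theta=t(p)\in\C\smallsetminus\{0,1\},\qquad
P_s(U)=\prod_{k=1}^d\bigl(U-x_k(v_s)\bigr)\in\C[U]\quad(s=0,1,\infty).
\end{equation}

\begin{prop}\label{prop:identity}
As polynomials in $U$ with meromorphic coefficients,
\[
(t-\theta)^2\prod_{k=1}^d(U-x_k)=t(t-1)P_\infty(U)+(1-\theta)^2\,t\,P_1(U)+\theta^2(1-t)P_0(U).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:pole}(a), the coefficients of $\prod_k(U-x_k)$ are $\Delta$-invariant, so they are rational functions of $t$. Since $t-\theta$ is a local coordinate at $p$, Lemma \ref{lem:pole}(b) shows that they have at most a double pole at $t=\theta$ and no other pole on $\PP^1$. The left side is therefore a polynomial in $t$ of degree at most $2$.

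At $t=s$ the product takes the value $P_s(U)$. So the left side equals $\theta^2P_0$ at $t=0$, equals $(1-\theta)^2P_1$ at $t=1$, and has $P_\infty$ as its coefficient of $t^2$. The same is true of the right side.
\end{proof}

Substituting $U=x$ makes the left side vanish and proves \eqref{eqn:quadratic}. In terms of
\begin{equation}\label{eqn:BD}
B=P_\infty+\theta^2P_0-(1-\theta)^2P_1,\qquad D=B^2-4\theta^2P_0P_\infty,
\end{equation}
that equation reads $P_\infty(x)\varphi^2-B(x)\varphi+\theta^2P_0(x)=0$. Completing the square gives
\begin{equation}\label{eqn:square}
\bigl(2P_\infty(x)\varphi-B(x)\bigr)^2=D(x).
\end{equation}

\begin{corollary}\label{cor:model}
The polynomial $D$ is nonzero. If $D=R^2q$ for polynomials $R,q$ with $q$ squarefree, then $\deg q\in\{1,3\}$ and \eqref{eqn:model} is a model for $\varphi\colon X\to\PP^1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:pole}(c), we have $[\C(X):\C(x)]=2$, and every nonzero element of $\C(x)$ has even order at $\Gamma p$. But $\varphi-\theta$ has a simple zero there. So $\varphi\notin\C(x)$, and \eqref{eqn:square} shows that $D\neq0$. The function
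\[
y=\frac{2P_\infty(x)\varphi-B(x)}{R(x)}
\]
satisfies $y^2=q(x)$ and lies outside $\C(x)$, so $\C(X)=\C(x,y)$. Solving for $\varphi$ gives the expression in \eqref{eqn:model}.

The double cover $x\colon X\to\PP^1$ is branched exactly at $\infty$ and the roots of $q$, so $X$ has genus $(\deg q-1)/2$. This genus is at most $1$, because the torus $\C/n\Lambda$ maps onto $X$. Thus $\deg q\in\{1,3\}$. The projective closure of $y^2=q(x)$ is then a nonsingular conic or cubic with function field $\C(X)$, so it is isomorphic to $X$.
\end{proof}

\subsection{Proof of main result}

It remains only to evaluate these formulas.

\begin{algorithm}\label{alg:main}
Given a transitive, Euclidean permutation triple $\sigma$, the following steps return a model for its Belyi map over a number field $K\subset\C$.
\begin{enumerate}
\item While $c<\max(a,b)$, replace $\sigma$ by $(\sigma_1,\sigma_\infty,\sigma_0)$. Set $p=1/3$.
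\item Compute $\pi(\tau_1)$, $\pi(\tau_2)$, and $n$ from \eqref{eqn:tau}, and sort the elements \eqref{eqn:reps} into $G_1,\dots,G_d$.
\item Run Algorithm \ref{alg:torsion} with $N=6n$. From its output, compute $\theta$ and $P_0,P_1,P_\infty$ by \eqref{eqn:t}, \eqref{eqn:xk}, and \eqref{eqn:Ps}.
\item Form $B$ and $D$ as in \eqref{eqn:BD}, and write $D=R^2q$ in $K[U]$ with $q$ squarefree.
\item Return \eqref{eqn:model}, after replacing $\varphi$ by $1/(1-\varphi)$ once for each shift made in Step 1.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The shifts in Steps 1 and 5 were justified in section \ref{sec:triangle}, and Step 2 is a finite computation in $S_d$. Step 3 needs the values of $W$ at $v_0$, $v_1$, $p$, and the points $(gv_s-p)/n$. The set $\frac16\Lambda$ is $\Delta$-stable and contains $p$ and the $v_s$, so all these points lie in $\frac1{6n}\Lambda$. None lies in $\Lambda$, as $v_0,v_1,v_\infty,p$ belong to distinct orbits. Algorithm \ref{alg:torsion} therefore supplies the required values, and $\theta$ and the $P_s$ are defined over $K$. Step 4 is a squarefree factorization, carried out with the Euclidean algorithm in $K[U]$. The output is defined over $K\subset\Qbar$, and it is a model for $\varphi$ by Corollary \ref{cor:model}.
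\end{proof}

\begin{remark}
The orbits of the abelian normal subgroup $\Lambda$ on $\{1,\dots,d\}$ have a common size, which divides $d$ and annihilates $\pi(\Lambda)$. So $n\mid d$. The torsion point $W(1/N)$ has fewer than $N^2$ conjugates over $\Q$, whence $[K:\Q]<72d^2$. However, the model depends on $p$, and its coefficients may generate a larger field than those of the model in \cite{RV}. We have not implemented the algorithm, and make no claim that it is faster in practice.
\end{remark}

\section{Examples}\label{sec:examples}

We finish with one example in each genus, both small enough to check by hand. Both have $(a,b,c)=(3,3,3)$, so that $\zeta=\zeta_3$ and
\[
E\colon\eta^2=\xi^3-1,\qquad W(v_0)=(0,i),\qquad W(v_1)=(0,-i),\qquad t=\frac{1+i\eta}2.
\]
The proof allows any $p\in\frac16\Lambda$ with trivial stabilizer, which here means $(1-\zeta)p\notin\Lambda$. We choose $p$ to keep the numbers small.

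\subsection{Belyi maps obtained from triples}

\begin{example}
Let $\sigma_0=\sigma_1=\sigma_\infty=(1\,2\,3)$, so $n=1$. Take $p=1/2$; then $W(p)=(1,0)$ and $\theta=1/2$. Each sum \eqref{eqn:xk} has one term, and $x_k(v_s)=\xi(v_s-p)$. The group law gives
\[
P_0=P_1=(U+2)^3,\qquad P_\infty=B=(U-1)^3,\qquad D=-9(U-1)^2(U^3-1).
\]
With $R=3i(U-1)$ we obtain
\[
X\colon y^2=x^3-1,\qquad \varphi=\frac12+\frac{3iy}{2(x-1)^2}.
\]
\end{example}

\begin{example}
Let $\sigma=((1\,2\,3),(1\,3\,4),(2\,4\,3))$. Then $\pi(\tau_1)=(1\,3)(2\,4)$, so $n=2$, and $G_1=\langle\delta_\infty\rangle$. Take $p=2/3$. From $W(1/3)=(\sqrt[3]4,-\sqrt3)$ we get $\theta=\zeta_6$, and the addition formula gives
\[
x(z)=\sum_{m=0}^2\xi\Bigl(\frac{\zeta^mz}2-\frac13\Bigr)
=\kappa\left(\frac{\eta(z/2)-\sqrt3}{\eta(z/2)+\sqrt3}\right)^2,\qquad \kappa=3\sqrt[3]4.
\]
On the orbits of $v_0$, $v_1$, $v_\infty$, the function $\eta(z/2)$ takes values in $\{-i,3i\}$, $\{i,-3i\}$, $\{0,\infty\}$, respectively. Dividing $x$ by $\kappa$, we find
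\[
P_0=(U-\zeta)^4,\quad P_1=(U-\zeta^2)^4,\quad P_\infty=(U-1)^4,\quad D=-48\,U(U^3-1)^2.
\]
Take $q=U$ and $R=-4i\sqrt3\,(U^3-1)$. Then $x=y^2$, and after cancellation \eqref{eqn:model} becomes
\[
\varphi=\zeta_6\,\frac{(y-\zeta^2)(y+\zeta^2)^3}{(y-1)(y+1)^3},\qquad
\varphi-1=\zeta\,\frac{(y-\zeta)(y+\zeta)^3}{(y-1)(y+1)^3}.
\]
Each of the three fibers has ramification indices $3,1$, as $\sigma$ requires. In the coordinate $u=-8i\sqrt3\,(y+1)/(y-1)$ we have
\[
\varphi=\frac{(u-8)(u+24)^3}{128u^3},
\]
which is the map found by means of isogenies in the first example of \cite[\S 4.2]{RV}.
\end{example}

\end{document}
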